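\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\cum}{cum}

\title{Sharp Coding-Length Moments for the Information Invariants of One-Sided Bernoulli Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernoulli shifts of equal entropy can be coded into one another by finitary maps. A short coding length, however, forces them to share more than entropy. Harvey and Peres showed that a finite coding moment of order $1/2$ preserves the variance of the information function, and they raised the corresponding problem for its higher moments. We solve this problem for one-sided shifts, that is, for codes that read only the past. For every $k\ge2$, the critical order is exactly $1-1/(2k-2)$. A finite coding moment of this order preserves the first $k$ information moments, and the result extends to Markov targets. To show that the order cannot be lowered, we construct a code that changes the $k$th information moment and has finite coding moments of all smaller orders. As a consequence, a factor map between one-sided Bernoulli shifts of equal entropy can have finite expected coding length only if the two probability vectors are permutations of each other. For factor maps, this conclusion was known under exponential tails.
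\end{abstract}

\noindent\textbf{MSC2020 subject classifications.} Primary 37A35; secondary 60G10, 37A50, 94A17.

\section{Introduction}

A finitary code turns one stationary process into another by reading finitely many input symbols for each output symbol. Keane and Smorodinsky \cite{KS} strengthened Ornstein's theorem \cite{O} by proving that Bernoulli shifts of equal entropy are isomorphic through such codes. A natural subclass consists of the \emph{unilateral} codes, whose output at each time depends only on the input up to that time. These are the factor maps between one-sided shifts, and they are the codes that can be run online. Del Junco \cite{dJ1,dJ2} showed that finitary unilateral codes also exist at equal entropy, for probability vectors with at least three nonzero entries.

Existence says nothing about the coding length $N$, which measures how far the code must look. Moments of $N$ create new invariants. Schmidt \cite{S}, building on Parry \cite{P} and Krieger \cite{K}, proved that a finitary isomorphism with finite expected coding length in both directions forces the probability vectors $p$ and $q$ to be permutations of each other. Harvey and Peres \cite{HP} considered factor maps at equal entropy. They proved that $\E N^{1/2}<\infty$ implies the case $k=2$ of the identity
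\begin{equation}\label{eq:mom}
 \sum_a p_a(\log p_a)^k=\sum_b q_b(\log q_b)^k ,
\end{equation}
and that the order $1/2$ is optimal. They then asked whether $\E N^{1-1/k}<\infty$ implies \eqref{eq:mom} for $k>2$. Gabor \cite{G} obtained \eqref{eq:mom} for all $k$ when $N$ has exponential tails.

The difficulty for $k>2$ is visible in the partial sums of the two information functions. A coding moment of order $\theta<1$ keeps these sums within about $n^{1-\theta}$ of each other after $n$ steps. Each sum fluctuates on the scale $\sqrt n$, so a direct comparison of $k$th cumulants has an error of order $n^{1-\theta+(k-1)/2}$. The quantity to be detected is only of order $n$. We therefore ask:
\begin{center}
\emph{Which moment of the coding length makes the $k$th information moment\\ an invariant of factor maps between one-sided Bernoulli shifts?}
\end{center}

\subsection{Our contributions}

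We show that the answer is the moment of order
\[
 \theta_k:=1-\frac1{2k-2},\qquad\text{so that}\qquad
 \theta_2=\tfrac12,\quad\theta_3=\tfrac34,\quad\theta_4=\tfrac56,\quad\dots
\]
Our main result is a rigidity theorem. A unilateral code at equal entropy with $\E N^{\theta_k}<\infty$ preserves the first $k$ information cumulants. The endpoint order is included, and the target may be any mixing finite Markov chain. Since every $\theta_k$ is less than one, we obtain Schmidt's conclusion for unilateral codes from a single moment of order below one, without assuming invertibility.

To establish sharpness, we construct for each $k$ a unilateral code between two Bernoulli shifts for which \eqref{eq:mom} fails and $\E N^\theta<\infty$ for all $\theta<\theta_k$. For $k\ge3$ we have $1-1/k<\theta_k$. Thus the order proposed in \cite{HP} is insufficient even for unilateral codes, and $\theta_k$ is its exact replacement in this class.

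\subsection{Notation}

Intervals such as $(s,t]$ are sets of integers, and $X_I=(X_i)_{i\in I}$. We write $\|\cdot\|_m$ for the $L^m$ norm, $x\wedge y$ for $\min\{x,y\}$, and $\cum$ for the joint cumulant. The symbol $D^{[a]}$ inside a cumulant stands for $a$ copies of $D$. For power series in $\lambda$, congruence modulo $\lambda^a$ means that the coefficients of degree less than $a$ agree. Constants $C$ may change between occurrences. They may depend on the code, on $k$, on a moment order and on a fixed test function, but never on an interval length or a scale index.

\subsection{Organization}

Section~\ref{sec:prelim} defines the codes and their information cumulants. Section~\ref{sec:main} states the rigidity theorem and the matching construction, and Section~\ref{sec:proof} proves the rigidity theorem. Section~\ref{sec:related} reviews related work, and Section~\ref{sec:concl} lists open questions. Appendix~\ref{app:aux} proves the auxiliary lemmas, and Appendix~\ref{app:code} gives the construction in full.

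\section{Preliminaries}\label{sec:prelim}

\subsection{Unilateral codes}

Let $X=(X_i)_{i\in\Z}$ be i.i.d.\ with law $p$ on a finite alphabet $A$, where every $p_a$ is positive.

\begin{definition}[Unilateral code and coding length]
A \emph{unilateral code} from $X$ to a process $Y$ is a representation $Y_i=\Phi(X_i,X_{i-1},\dots)$, $i\in\Z$, with $\Phi$ measurable. Its \emph{coding length} $N_i$ at time $i$ is the least $n\ge1$ such that $Y_i$ is almost surely constant on the cylinder specified by $X_{(i-n,i]}$. We write $N=N_0$ and call the code \emph{finitary} if $N<\infty$ almost surely.
\end{definition}

The event $\{N_i\le n\}$ depends only on $X_{(i-n,i]}$. After reversing time, a unilateral code is precisely a factor map between one-sided shifts.

\subsection{Information cumulants and assumptions}

\begin{assumption}[Markov target]\label{ass:target}
The process $Y$ is a stationary, irreducible and aperiodic Markov chain on a finite alphabet $B$, with transition matrix $Q$. It is the image of $X$ under a finitary unilateral code.
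\end{assumption}

This includes every i.i.d.\ target on a finite alphabet. Define the information variables
\[
 \xi_i=-\log p_{X_i},\qquad \eta_i=-\log Q(Y_{i-1},Y_i).
\]

\begin{assumption}[Equal entropy]\label{ass:entropy}
We have $\E\xi_0=\E\eta_0$.
\end{assumption}

Put $\varphi(\lambda)=\E e^{\lambda\xi_0}=\sum_ap_a^{1-\lambda}$. Let $\psi(\lambda)$ be the Perron eigenvalue of the matrix with entries $Q(b,b')^{1-\lambda}$, where zero entries remain zero. Let $r_\lambda$ be its right eigenvector, normalized by $\E r_\lambda(Y_0)=1$. Both are real analytic in $\lambda\in\mathbb R$, with $\psi(0)=1$ and $r_0\equiv1$. Up to a change of variable, $\varphi$ and $\psi$ are the $\beta$-functions of \cite{T}. The \emph{information cumulants} are
\[
 \kappa_j(X)=(\log\varphi)^{(j)}(0),\qquad \kappa_j(Y)=(\log\psi)^{(j)}(0).
\]
If $Y$ is i.i.d.\ with law $q$, then $\psi(\lambda)=\sum_bq_b^{1-\lambda}$. In that case the first $k$ cumulants agree if and only if \eqref{eq:mom} holds for all orders up to $k$.

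We use two standard facts about finite mixing chains. First, $n^{-1}\operatorname{Var}(\eta_1+\dots+\eta_n)\to\kappa_2(Y)$. Second, if $f_i=f(Y_{i-w},\dots,Y_i)$ is centered, then for every finite $m\ge1$,
\begin{equation}\label{eq:sqrt}
 \|f_1+\dots+f_L\|_m\le C\sqrt L .
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Rigidity}

\begin{theorem}[Invariance of the information cumulants]\label{thm:rigid}
Suppose Assumptions~\ref{ass:target} and~\ref{ass:entropy} hold, and let $k\ge2$. If $\E N^{\theta_k}<\infty$, then
\[
 \kappa_j(X)=\kappa_j(Y)\qquad\text{for }1\le j\le k .
\]
\end{theorem}

\noindent\textit{\textbf{The origin of the exponent.}}
Let $\alpha=1-\theta_k$. The difference $D_n$ of the two information sums is $o(n^\alpha)$ in every $L^m$. Because the next input is independent of everything produced so far, the identities we need can be reduced to cumulants with at most $k-1$ copies of $D_n$ and only \emph{one} centered sum of output variables. Such a cumulant is $o(n^{(k-1)\alpha+1/2})$. This is $o(n)$ because $(k-1)\alpha=1/2$.

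\begin{corollary}[A Schmidt-type theorem below the first moment]\label{cor:schmidt}
Suppose Assumptions~\ref{ass:target} and~\ref{ass:entropy} hold.
\begin{enumerate}
\item[(i)] If $Y$ is i.i.d.\ with law $q$ and $\E N^{\theta_{|A|+|B|}}<\infty$, then $q$ is a permutation of $p$.
\item[(ii)] If $\E N^\theta<\infty$ for every $\theta<1$, then $\varphi=\psi$ on $\mathbb R$. In particular, the zero--one matrix of allowed transitions of $Y$ has spectral radius $|A|$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), write $\varphi-\psi=\sum_vn_vv^{1-\lambda}$. Here $v$ runs over the distinct entries of $p$ and $q$, and $n_v$ is the difference of their multiplicities. The sum has at most $|A|+|B|$ terms, and its derivatives at zero vanish up to that order by Theorem~\ref{thm:rigid}. The Vandermonde determinant gives $n_v=0$ for every $v$. In (ii), all derivatives of $\varphi$ and $\psi$ agree at zero, so the functions agree by analyticity. The last claim is the case $\lambda=1$.
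\end{proof}

For example, consider a mixing chain on $\{0,1\}$ in which only the transition $1\to1$ is forbidden. The spectral radius in (ii) is then the golden ratio. Hence no unilateral code with finite expected coding length produces this chain from a finite-alphabet i.i.d.\ source of the same entropy.

\subsection{A matching construction}

\begin{theorem}[Sharpness of the exponent]\label{thm:code}
For every $k\ge2$ there are finite probability vectors $p$ and $q$ such that \eqref{eq:mom} holds for the orders $1,\dots,k-1$ and fails for the order $k$, together with a unilateral code from the i.i.d.\ process with law $p$ to the i.i.d.\ process with law $q$ satisfying
\[
 \E N^\theta<\infty\qquad\text{for every }0<\theta<\theta_k .
\]
\end{theorem}

\begin{proof}[Proof idea]
We use probability vectors of the type introduced in \cite{HP}. Apart from a marker, a letter consists of $k$ cells. The number of nonempty cells is even in the source and odd in the target. We copy the first cell, so that the task is to reverse the parity, or \emph{sign}, of the other $k-1$ cells.

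Two symbols of opposite signs can be exchanged. Two symbols of equal sign can exchange one cell, unless the same cells are empty in both. In that event they fuse into a symbol of twice the size, which passes to the next stage. Fusion reduces the mean signed count by the factor $2^{-(k-1)}$. Merging $4^{k-1}$ independent blocks increases its standard deviation by the factor $2^{k-1}$. The two effects balance, so a block of mean length $4^{(k-1)j}$ contains only polynomially many unresolved symbols, each representing at most $2^j$ sites. This gives the exponent $1-1/(2k-2)$. To make the code unilateral, we deliver each result to a later symbol of the same sign and size. Appendix~\ref{app:code} contains the complete proof.
\end{proof}

\subsection{The critical order}

Theorems~\ref{thm:rigid} and~\ref{thm:code} together give the following statement.

\begin{theorem}[Critical coding moment]\label{thm:critical}
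Fix $k\ge2$ and $\theta>0$. The identity \eqref{eq:mom} holds for every pair of finite-alphabet Bernoulli shifts of equal entropy that admits a unilateral code with $\E N^\theta<\infty$ if and only if $\theta\ge1-1/(2k-2)$.
\end{theorem}

\section{Proof of the Rigidity Theorem}\label{sec:proof}

Throughout this section the hypotheses of Theorem~\ref{thm:rigid} hold, and $\alpha=1/(2k-2)$. For an interval $I$, put
\[
 d_i=\xi_i-\eta_i,\qquad D_I=\sum_{i\in I}d_i,\qquad D_n=D_{(-n,0]} .
\]
We first bound $D_n$ and the number of sites that look far back. We then show that cumulants of $D_n$ with a fixed output variable converge. The limits satisfy an eigenvalue equation, from which we read off the result.

\subsection{Moment tools}

The first lemma provides a regular envelope for the truncated means of $N$. It allows us to include the endpoint order.

\begin{lemma}[Envelope]\label{lem:env}
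There is a function $b:[1,\infty)\to[1,\infty)$ such that $\E(N\wedge n)\le b(n)$, $b(n)=o(n^\alpha)$, and
\begin{equation}\label{eq:reg}
 u^{\alpha/2}b(x)\le b(ux)\le u^\alpha b(x)\qquad(u,x\ge1).
\end{equation}
\end{lemma}

Fix an integer $w\ge1$, and set $T_i=\max_{0\le u\le w}(N_{i-u}+u)$. The event $\{T_i\le n\}$ depends only on $X_{(i-n,i]}$. On this event the same variables determine $Y_{i-w},\dots,Y_i$, and hence $d_i$. Moreover,
\begin{equation}\label{eq:tail}
 n\,\Pp(T_0>n)\le\E(T_0\wedge n)\le Cb(n).
\end{equation}

\begin{lemma}[All moments of the information discrepancy]\label{lem:mom}
Let $W_n=\#\{i\in(0,n]:T_i>n\}$ and $Z_n=\#\{i\in(0,n]:T_i>i\}$. For every finite $m\ge1$,
\[
 \|D_n\|_m+\|W_n\|_m+\|Z_n\|_m\le Cb(n).
\]
\end{lemma}

\begin{lemma}[Distant dependence]\label{lem:far}
Suppose $k\ge3$, and put $r=18/17$. For integers $M\ge n\ge1$,
\[
 \big\|\#\{i\in(0,n]:T_i>M\}\big\|_r\le Cb(n)(n/M)^{2/3}.
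\]
\end{lemma}

The three lemmas are proved in Appendix~\ref{app:aux}.

\subsection{Decomposition by scales and term-wise analysis}

The next estimate shows that the remote past has a bounded effect on cumulants of order at most $k-1$ in $D_n$, although $D_n$ itself may diverge.

\begin{lemma}[Convergence of mixed cumulants]\label{lem:cum}
Suppose $k\ge3$ and $1\le a\le k-1$. Let $f_i=f(Y_{i-w},\dots,Y_i)$ be centered, and put $F_L=\sum_{i\in(-L,0]}f_i$. Then $\cum(F_L,D_n^{[a]})$ converges as $n\to\infty$, and
\begin{equation}\label{eq:cum}
 \Big|\lim_{n\to\infty}\cum(F_L,D_n^{[a]})\Big|\le C\sqrt L\,b(L)^a .
\end{equation}
\end{lemma}

\subsubsection*{Step 1: Dyadic shells}

Partition the past into $I_0=(-L,0]$ and $I_s=(-2^sL,-2^{s-1}L]$ for $s\ge1$. Let $\mathcal G[s,t]$ be the $\sigma$-field generated by $X$ on $I_s\cup\dots\cup I_t$. Disjoint ranges of indices give independent $\sigma$-fields.

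For $i\le0$, let $\rho_i$ be the index of the shell containing $i-T_i+1$. Define
\[
 D^{s,t}=\sum_{i\in I_s,\ i>-n}d_i\one\{\rho_i=t\}\quad(t\ge s),
 \qquad
 F^{t}=\sum_{i\in I_0}f_i\one\{\rho_i=t\}\quad(t\ge0).
\]
Then $D_n=\sum_{s\le t}D^{s,t}$ and $F_L=\sum_tF^t$, and for fixed $n$ these series converge boundedly. Since the code is unilateral, $D^{s,t}$ is $\mathcal G[s,t]$-measurable and $F^t$ is $\mathcal G[0,t]$-measurable. For $t>s$, the count
\[
 U^{s,t}=\#\{i\in I_s:\rho_i\ge t\}
\]
is $\mathcal G[s,t-1]$-measurable.

The variable $U^{s,s+1}$ has the law of $Z_{|I_s|}$. For $t>s$ we have $|D^{s,t}|\le CU^{s,s+1}$, and $D^{s,s}$ differs from $D_{I_s\cap(-n,0]}$ by at most $CU^{s,s+1}$. The same comparisons apply to $F^t$. Lemma~\ref{lem:mom}, \eqref{eq:sqrt} and $b(L)\le C\sqrt L$ therefore give
\begin{equation}\label{eq:high}
 \|D^{s,t}\|_m\le Cb(2^sL),\qquad \|F^t\|_m\le C\sqrt L .
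\end{equation}
If $t\ge s+2$, every site counted by $U^{s,t}$ has $T_i>2^{t-2}L$. Using Lemma~\ref{lem:far} in this case and Lemma~\ref{lem:mom} when $t=s+1$, we obtain
\begin{equation}\label{eq:link}
 \|U^{s,t}\|_r\le Cb(2^sL)\,2^{-2(t-s)/3}\qquad(t>s).
\end{equation}

\subsubsection*{Step 2: Disconnected terms}

Expand the cumulant by multilinearity. A term has the form $\cum(V_0,\dots,V_a)$, where $V_0=F^{t_0}$ and $V_\ell=D^{s_\ell,t_\ell}$ for $\ell\ge1$. Put $s_0=0$ and $t=\max_\ell t_\ell$. We say that $\ell$ \emph{crosses} $u$ if $s_\ell<u\le t_\ell$.

Suppose some $u\in\{1,\dots,t\}$ is crossed by no index. The variables then split into those with $t_\ell<u$ and those with $s_\ell\ge u$. The first family contains $V_0$, and the second contains any variable with $t_\ell=t$. The two families are independent, so the term vanishes.

\subsubsection*{Step 3: Connected terms}

For every other term, start from $u_0=t$. While $u_c\ge1$, choose an index $\ell_c$ that crosses $u_c$ and set $u_{c+1}=s_{\ell_c}$. This gives distinct indices $\ell_c$ and a decreasing sequence $t=u_0>u_1>\dots>u_h=0$, with
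\[
 |V_{\ell_c}|\le CU^{u_{c+1},u_c}\qquad(0\le c<h).
\]
The counts on the right are measurable with respect to the $\sigma$-fields $\mathcal G[u_{c+1},u_c-1]$. They are therefore \emph{independent}, and the $L^r$ norm of any product of them factors. For every $S\subset\{0,\dots,a\}$, H\"older's inequality with $m=18(a+1)$ gives
\[
 \E\prod_{\ell\in S}|V_\ell|
 \le C\prod_{c:\,\ell_c\in S}\|U^{u_{c+1},u_c}\|_r
 \prod_{\ell\in S\setminus\{\ell_0,\dots,\ell_{h-1}\}}\|V_\ell\|_m .
\]
A cumulant is a finite linear combination, over partitions of $\{0,\dots,a\}$, of products of mixed moments. Apply the last bound to each part, and then use \eqref{eq:high} and \eqref{eq:link}. The variable $V_0$ contributes at most $C\sqrt L$, and each other variable contributes at most $Cb(2^tL)$. The selected indices contribute the additional factor $\prod_c2^{-2(u_c-u_{c+1})/3}=2^{-2t/3}$. Since $a\alpha\le1/2$, \eqref{eq:reg} yields
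\begin{equation}\label{eq:term}
 |\cum(V_0,\dots,V_a)|\le C\sqrt L\,b(2^tL)^a2^{-2t/3}\le C\sqrt L\,b(L)^a2^{-t/6}.
\end{equation}

\subsubsection*{Step 4: Summation}

At most $(t+1)^{2a+1}$ terms have a given value of $t$, so \eqref{eq:term} is summable uniformly in $n$. Each term is independent of $n$ once $n\ge2^tL$. Dominated convergence proves the existence of the limit and the bound \eqref{eq:cum}. This completes the proof of Lemma~\ref{lem:cum}.\qed

\subsection{The limiting eigenvalue equation}

Assume $k\ge3$. Call $G$ a \emph{cylinder function} if it depends on finitely many of $Y_0,Y_{-1},\dots$. Write $\sigma G$ for the same function evaluated at $Y_{-1},Y_{-2},\dots$. Define the linear functional
\[
 \Lambda_n(G)=\frac{\E[Ge^{\lambda D_n}]}{\E e^{\lambda D_n}}
 =\E G+\sum_{a\ge1}\frac{\lambda^a}{a!}\cum(G,D_n^{[a]}),
\]
with values in the formal power series in $\lambda$. We extend it coefficientwise to power series whose coefficients are cylinder functions. By Lemma~\ref{lem:cum} with $L=1$, the coefficients of degree less than $k$ converge. Denote the limit by $\Lambda(G)$, which is defined modulo $\lambda^k$.

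We have $D_{n+1}+\eta_0=\xi_0+D_{(-n-1,-1]}$. The variable $\xi_0$ is independent of $(\sigma G,D_{(-n-1,-1]})$ because the code is unilateral. By stationarity,
\begin{equation}\label{eq:eig}
 \chi_n\,\Lambda_{n+1}(e^{\lambda\eta_0}\sigma G)=\varphi(\lambda)\Lambda_n(G),
 \qquad
 \chi_n:=\frac{\E e^{\lambda D_{n+1}}}{\E e^{\lambda D_n}} .
\end{equation}
Take $G=1$. Since $\Lambda_n(1)=1$ exactly, we get
\[
 \chi_n\Big\{1+\sum_{c\ge1}\frac{\lambda^c}{c!}\Lambda_{n+1}(\eta_0^c)\Big\}=\varphi(\lambda).
\]
Every term of the sum carries a factor $\lambda$. Hence $\log\chi_n$ converges modulo $\lambda^{k+1}$, which is one order more than for $\Lambda_n$.

The Ces\`aro mean of $\log\chi_0,\dots,\log\chi_{n-1}$ is $n^{-1}\log\E e^{\lambda D_n}$. For $1\le a\le k$, its coefficient of degree $a$ is $O(b(n)^a/n)$ by Lemma~\ref{lem:mom}. This tends to zero because $k\alpha\le1$. Thus $\chi_n\to1$ modulo $\lambda^{k+1}$. Passing to the limit gives
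\begin{align}
 \Lambda(e^{\lambda\eta_0}\sigma G)&\equiv\varphi(\lambda)\Lambda(G)\pmod{\lambda^k},\label{eq:E1}\\
 1+\sum_{c=1}^k\frac{\lambda^c}{c!}\Lambda(\eta_0^c)&\equiv\varphi(\lambda)\pmod{\lambda^{k+1}}.\label{eq:E2}
\end{align}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
If $k=2$, Lemma~\ref{lem:mom} gives $\|D_n\|_2=o(\sqrt n)$. The two information sums then have the same asymptotic variance, which is the claim.

Let $k\ge3$, and put $\Lambda^0(G)=\E[G\,r_\lambda(Y_0)]$. The Markov property gives
\[
 \Lambda^0(e^{\lambda\eta_0}\sigma G)=\psi(\lambda)\Lambda^0(G),\qquad \Lambda^0(1)=1 .
\]
So $(\Lambda^0,\psi)$ satisfies \eqref{eq:E1} and \eqref{eq:E2} in place of $(\Lambda,\varphi)$. We prove by induction on $a=1,\dots,k$ that
\begin{equation}\label{eq:ind}
 \Lambda(G)\equiv\Lambda^0(G)\pmod{\lambda^a}\qquad\text{for every cylinder function }G .
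\end{equation}
For $a=1$, both sides equal $\E G$. Whenever \eqref{eq:ind} holds, comparing the two versions of \eqref{eq:E2} gives
\begin{equation}\label{eq:phipsi}
 \varphi\equiv\psi\pmod{\lambda^{a+1}} .
\end{equation}

Suppose \eqref{eq:ind} holds for some $a\le k-1$. Let $\delta(G)$ be the coefficient of $\lambda^a$ in $\Lambda(G)-\Lambda^0(G)$. Subtract the two versions of \eqref{eq:E1} and use \eqref{eq:ind} and \eqref{eq:phipsi}. The coefficient of $\lambda^a$ gives
\[
 \delta(\sigma G)=\delta(G).
\]
For centered $G$, put $F_L=\sum_{i=0}^{L-1}\sigma^iG$, so that $L\delta(G)=\delta(F_L)$. The coefficient of $\lambda^a$ in $\Lambda(F_L)$ is $O(\sqrt L\,b(L)^a)$ by \eqref{eq:cum}. The corresponding coefficient in $\Lambda^0(F_L)$ is $O(\sqrt L)$ by \eqref{eq:sqrt}. Therefore
\[
 L|\delta(G)|\le C\sqrt L\,b(L)^a=o\big(L^{1/2+(k-1)\alpha}\big)=o(L).
\]
It follows that $\delta(G)=0$. Also $\delta(1)=0$, so \eqref{eq:ind} holds with $a+1$ in place of $a$. Finally, \eqref{eq:phipsi} with $a=k$ is the conclusion of the theorem.
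\end{proof}

\section{Related Work}\label{sec:related}

\subsection*{Invariants of finitary codes}

The results of Parry, Krieger and Schmidt \cite{P,K,S} concern isomorphisms with finite expected coding lengths. For factor maps, the case $k=2$ of Theorem~\ref{thm:rigid} is due to Harvey and Peres \cite{HP}, who do not need the code to be unilateral. The first-moment estimate in our proof of Lemma~\ref{lem:mom} is their argument.

Gabor \cite{G} extended their variance theorem to $\Z^d$. He also proved that exponential tails force $p$ and $q$ to be permutations of each other, by comparing the information moments one at a time on a torus. His theorem allows two-sided codes and every dimension. Corollary~\ref{cor:schmidt} treats unilateral codes on $\Z$ and requires only a moment of order below one. The expansion in \eqref{eq:eig} is modeled on the classical perturbation of a leading eigenvalue \cite{N}. Here Lemma~\ref{lem:cum} takes the place of a spectral gap.

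\subsection*{Constructions with controlled coding length}

Meshalkin's code \cite{M} has finite moments of all orders below $1/2$. Harvey and Peres \cite[Section~5]{HP} gave two-sided isomorphisms with finite moments of all orders below $1-1/k$ for even $k$, between vectors whose information moments first differ at order $k$. Our construction uses their even and odd binomial vectors, their markers, and their idea of doubling the size of unresolved symbols. Exchanging symbols of opposite signs is in the spirit of Meshalkin's code. Combining the two mechanisms raises the exponent to $\theta_k$, and delaying the results makes the code unilateral.

With a strict entropy gap, codes with exponential tails exist \cite{HHPR}. Angel and Spinka \cite{AS} asked whether a Markov chain with exponential return times always has such a code from an i.i.d.\ source of the same entropy. Corollary~\ref{cor:schmidt}(ii) shows that, for unilateral codes from finite alphabets, even a finite mean can be impossible.

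\section{Conclusion}\label{sec:concl}

We have determined the exact coding moment that makes each information moment an invariant of factor maps between one-sided Bernoulli shifts. The critical orders $1-1/(2k-2)$ increase to one, so a finite expected coding length already determines the probability vector.

Two questions are not settled here. First, the rigidity proof uses unilaterality in Lemma~\ref{lem:cum} and in \eqref{eq:eig}, and it gives no conclusion for two-sided codes when $k\ge3$. Second, Theorem~\ref{thm:code} treats one pair of vectors for each $k$. We do not know whether every pair whose information moments first differ at order $k$ admits a unilateral code with finite moments of all orders below $\theta_k$.

\appendix

\section{Proofs of Auxiliary Lemmas}\label{app:aux}

\subsection{Envelope}

\begin{proof}[Proof of Lemma~\ref{lem:env}]
Put $\omega(m)=m^{-\alpha}\E(N\wedge m)$. Since $N\wedge m\le N^{1-\alpha}m^\alpha$, dominated convergence gives $\omega(m)\to0$. Define
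\[
 b(x)=\sup_{m\in\mathbb N}\E(N\wedge m)\min\{(x/m)^\alpha,(x/m)^{\alpha/2}\}.
\]
Each function inside the supremum satisfies \eqref{eq:reg}, so $b$ does too. Taking $m=1$ and $m=n$ gives $b\ge1$ and $b(n)\ge\E(N\wedge n)$. Finally,
\[
 x^{-\alpha}b(x)=\sup_m\omega(m)\min\{1,(m/x)^{\alpha/2}\}\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{All moments of the information discrepancy}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
We begin with the first moment, following \cite[Section~2]{HP}. Given $X_{(0,n]}$, the word $Y_{(0,n]}$ is determined outside a known set of $Z_n$ positions. It therefore has at most $|B|^{Z_n}$ possible values. Any two of them that have positive probability under the law of $Y$ have probabilities within a factor $C^{Z_n+1}$ of each other. The probability of the observed input word is at most the total probability of these output words. Hence
\[
 \exp\Big(-\sum_{i=1}^n\xi_i\Big)\le C^{Z_n+1}\exp\Big(-\sum_{i=1}^n\eta_i\Big),
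\]
which gives $D_{(0,n]}\ge-C(Z_n+1)$. By \eqref{eq:tail}, $\E Z_n+\E W_n\le Cb(n)$. Since $\E D_n=0$, we conclude that $\E|D_n|\le Cb(n)$.

For higher moments, we may assume $m>2/\alpha$. Put
\[
 \Xi_n=W_n+\Big|\sum_{i=1}^nd_i\one\{T_i\le n\}\Big| .
\]
This variable depends only on $X_{(-n,n]}$. It satisfies $\E\Xi_n\le Cb(n)$ and $|D_{(0,n]}|\le C\Xi_n$.

Let $\Xi_n^{(u)}$ be its translate by $un$. For every integer $H\ge2$,
\[
 \Xi_{Hn}\le C\sum_{u=0}^{H-1}\Xi_n^{(u)},
\]
with $C$ independent of $H$. Indeed, raising the truncation level from $n$ to $Hn$ affects only sites with $T_i>n$, and these are counted by the translates of $W_n$.

The translates with even $u$ are independent, and so are those with odd $u$. Rosenthal's inequality \cite{R} for independent nonnegative variables states that
\[
 \Big\|\sum_u\zeta_u\Big\|_m\le C_m\Big\{\sum_u\E\zeta_u+\Big(\sum_u\E\zeta_u^m\Big)^{1/m}\Big\}.
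\]
Applying it to both families gives
\[
 \|\Xi_{Hn}\|_m\le C_0\{Hb(n)+H^{1/m}\|\Xi_n\|_m\},
\]
where $C_0$ does not depend on $H$ or $n$. Fix $H$ so large that $C_0H^{1/m}\le H^{\alpha/2}/2$. By \eqref{eq:reg},
\[
 \frac{\|\Xi_{Hn}\|_m}{b(Hn)}\le C_0H+\frac12\,\frac{\|\Xi_n\|_m}{b(n)} .
\]
Thus $\|\Xi_n\|_m\le Cb(n)$ whenever $n$ is a power of $H$.

Now let $H^j\le n<H^{j+1}$. Then $W_n$ is at most a sum of $H$ translates of $W_{H^j}$. The interval $(-n,0]$ is a disjoint union of fewer than $H$ intervals of each length $H^l$, $l\le j$. Also $\sum_{l\le j}b(H^l)\le Cb(n)$ by \eqref{eq:reg}. This proves the bounds for $W_n$ and $D_n$.

Finally, the sites of $(2^l,2^{l+1}]$ counted by $Z_n$ are counted by a translate of $W_{2^l}$. Therefore $\|Z_n\|_m\le1+C\sum_{2^l<n}b(2^l)\le Cb(n)$.
\end{proof}

\subsection{Distant dependence}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Call the count $U$. Since $k\ge3$, we have $\alpha\le1/4$. By \eqref{eq:tail} and \eqref{eq:reg},
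\[
 \|U\|_1\le C(n/M)b(M)\le Cb(n)(n/M)^{3/4}.
\]
Also $\|U\|_2\le\|W_n\|_2\le Cb(n)$. The interpolation inequality $\|U\|_{18/17}\le\|U\|_1^{8/9}\|U\|_2^{1/9}$ gives the claim.
\end{proof}

\section{Proof of the Sharpness Theorem}\label{app:code}

We prove Theorem~\ref{thm:code}. Put $\nu=k-1$, $K=4^\nu$ and $\tau=2^{-\nu}$, so that $\tau\sqrt K=1$.

\subsection{The two probability vectors}

A \emph{cell} of rank $i$ is either empty or a string of $2^i$ binary digits. Under the law $\mu_i$, it is empty with probability $1/2$ and otherwise uniform. A \emph{symbol} of rank $i$ is a $\nu$-tuple of such cells. Its \emph{pattern} is the set of its nonempty cells. Its \emph{sign} is $+$ if the pattern has even size and $-$ otherwise. Let $\Gamma_i^\pm$ be the law $\mu_i^{\otimes\nu}$ conditioned on the sign. Under this law the pattern is uniform over $2^{\nu-1}$ possibilities, and the digits are independent and fair.

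Both alphabets contain a marker of probability $1/K$. The other letters are $k$-tuples of rank-zero cells, with probabilities $2(1-1/K)\mu_0^{\otimes k}$. The source alphabet uses the tuples with an even number of nonempty cells, and the target alphabet uses those with an odd number. The binomial theorem gives
\[
 \varphi(\lambda)-\psi(\lambda)=\{2(1-1/K)\}^{1-\lambda}\,2^{-k}(2^\lambda-4^\lambda)^k .
\]
This has a zero of order exactly $k$ at $\lambda=0$, which proves the assertions about \eqref{eq:mom}.

Write a non-marker letter as a cell $e$ followed by a symbol. Let $\varepsilon(e)=+$ if $e$ is empty and $\varepsilon(e)=-$ otherwise. In both alphabets $e$ has law $\mu_0$. Given $e$, the symbol has law $\Gamma_0^{\varepsilon(e)}$ in the source and $\Gamma_0^{-\varepsilon(e)}$ in the target. The code will copy all markers and all first cells.

\subsection{The code}

Index the non-marker letters by \emph{sites} $t\in\Z$. Let $g_t$ be the number of consecutive markers immediately before site $t$. The variables $g_t$ are i.i.d., are independent of the non-marker letters, and satisfy $\Pp(g_t\ge j)=K^{-j}$. Cutting after every site with $g_t\ge j$ partitions $\Z$ into \emph{$j$-blocks}. Their lengths are geometric with mean $K^j$.

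A \emph{token} has a time, which is a site, and carries a symbol. It inherits the rank and sign of that symbol. Stage $j\ge0$ consists of ordered \emph{streams} $(i,j)$, $0\le i\le j$, where stream $(i,j)$ contains tokens of rank $i$. Stream $(0,0)$ has one token at each site, carrying the source symbol there.

Given the streams of stage $j$, let $A_{i,j}$ and $V_{i,j}$ be the number of tokens and the sum of their signs in stream $(i,j)$ within one $j$-block. Here the block has the law of a block that starts just after a cut. Define
\[
 a_j=\max_i\|A_{i,j}\|_2,\qquad v_j=\max_i\|V_{i,j}\|_2,\qquad R_j=\lfloor a_j^2\rfloor+1 .
\]

Within each $j$-block, split the tokens of each stream into consecutive \emph{groups} of size $R_j$, followed if necessary by one shorter group. A full group \emph{closes} at the time of its last token, and a shorter group closes at the end of the block. In each group, pair the first positive token with the first negative token, the second with the second, and so on. The remaining tokens have a common sign. Pair them consecutively, leaving at most one single.

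Every token receives a \emph{result} and an \emph{answer}. Both are symbols of the same rank as the token and of the opposite sign. The results are defined by four rules.
\begin{enumerate}
\item[(a)] In a pair of opposite signs, each result is the other token's symbol.
\item[(b)] In a pair with equal signs and different patterns, exchange the first cell that is empty in exactly one of the two symbols. The two new symbols are the results.
\item[(c)] A pair with equal patterns \emph{fuses}. Concatenating corresponding cells gives a symbol of rank $i+1$, which is carried by a new token in stream $(i+1,j+1)$. The results are obtained by cutting each nonempty cell of the new token's answer into its two halves.
\item[(d)] A single passes its symbol to a new token in stream $(i,j+1)$. Its result is the new token's answer.
\end{enumerate}
The time of a new token is the closing time of the group. Streams are ordered by time. At equal times, tokens from (c) precede tokens from (d), and each kind follows the order of its parents.

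For a token $z$ of stage $j$, let $z'$ be the $R_j$th preceding token of the same sign in the same stream. \emph{The answer of $z$ is the result of $z'$.} By ergodicity, the tokens of a given sign in a given stream are almost surely either absent or doubly infinite, so $z\mapsto z'$ is a bijection. The output at a site is its first cell followed by the answer of its token in stream $(0,0)$.

The tokens of stage $j$ that lie in a $j$-block and have time at most $t$ are determined by the part of that block up to $t$. Moreover, $z'$ belongs to an earlier group than $z$, and that group closes no later than the time of $z$. Thus the rules never consult the future. We show below that the recursion terminates.

\subsection{Counting unresolved tokens}

Let $\mathcal S_j$ be generated by the variables $g_t$, the first cells, and the indicators of fusion at stages before $j$. It determines the times, signs, groups and pairs of stage $j$.

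\begin{lemma}[Conditional laws]\label{lem:cond}
Given $\mathcal S_j$, the symbols of stage $j$ are independent, and a token of rank $i$ and sign $\varepsilon$ carries a symbol with law $\Gamma_i^\varepsilon$. The pairs of equal sign fuse independently, each with probability $2\tau$.
\end{lemma}

\begin{proof}
The first assertion holds for $j=0$. It implies the second at the same stage, because two independent patterns of a given parity agree with probability $2^{1-\nu}$. Conditional on agreement, the common pattern is uniform and all digits are independent and fair. The fused symbol therefore has law $\Gamma_{i+1}^\varepsilon$. Singles keep their law, and distinct pairs and singles remain independent. This gives the first assertion at stage $j+1$.
\end{proof}

\begin{lemma}[Polynomially many tokens per block]\label{lem:count}
We have $v_j\le C(j+1)$, $a_j\le C(j+1)^2$ and $R_j\le C(j+1)^4$.
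\end{lemma}

\begin{proof}
Consider one stream in one $j$-block, with count $A$ and signed count $V$. There are at most $1+A/R_j$ singles, so their number has $L^2$ norm at most $2$. Let $U$ count the tokens that are not in pairs of opposite signs. If $A\le R_j$, there is at most one group and $U=|V|$. Hence
\[
 \E U\le v_j+\E[A\one\{A>R_j\}]\le v_j+a_j^2/R_j\le v_j+1 .
\]

Let $V^*$ be the signed count of the singles. By Lemma~\ref{lem:cond}, given $\mathcal S_j$, the signed count of the fused pairs has mean $\tau(V-V^*)$ and variance at most $\tau U$. Its $L^2$ norm is therefore at most
\[
 \{\tau^2(v_j+2)^2+\tau(v_j+1)\}^{1/2}\le\tau(v_j+2)+\tfrac12 .
\]
The number of fused pairs has conditional mean and variance at most $\tau U\le\tau A$. So its mean is at most $\tau(v_j+1)$, and its $L^2$ norm is at most $\tau a_j+\frac12$.

A $j$-block contributes to stream $(i,j+1)$ its fused pairs of rank $i-1$ and its singles of rank $i$. Let $\zeta$ and $\zeta^*$ be the count and the signed count of this contribution. The preceding estimates give
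\[
 \|\zeta^*\|_2\le\tau v_j+4,\qquad \|\zeta\|_2\le\tau a_j+3,\qquad \E\zeta\le v_j+3 .
\]
The pairing rules and the fusion probabilities are invariant under reversal of all signs, so $\E\zeta^*=0$.

The contributions of different $j$-blocks are i.i.d. They do not depend on whether the label $g_t$ at the end of a block exceeds $j$. Consequently, a $(j+1)$-block adds up an independent geometric number of these contributions. This number has mean $K$ and second moment at most $2K^2$. Using $\tau\sqrt K=1$, we find
\[
 v_{j+1}\le\sqrt K(\tau v_j+4)=v_j+4\sqrt K
\]
and
\[
 a_{j+1}\le\sqrt K(\tau a_j+3)+\sqrt2K(v_j+3)\le a_j+C(v_j+1).
\]
Since $a_0=v_0=1$, the lemma follows.
\end{proof}

\subsection{Termination and the law of the output}

Let $z_0$ be the token of stage $0$ at site $0$. Given $z_j$, if $z_j'$ falls under rule (c) or (d), let $z_{j+1}$ be the token created from it. Otherwise the chain stops, and the answer of $z_0$ can be computed.

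Each token of rank $i$ lies on the chains of exactly $2^i$ sites. By stationarity, for every nonnegative shift-invariant quantity $h(z)$ attached to tokens,
\begin{equation}\label{eq:mt}
 \E[h(z_j);\,z_j\text{ exists}]=\sum_{i=0}^j2^i\,\E\sum_{z\in(i,j),\ \mathrm{time}(z)=0}h(z).
\end{equation}
Stream $(i,j)$ has intensity at most $a_jK^{-j}$. Taking $h=1$ shows that $z_j$ exists with probability at most $2^{j+1}a_jK^{-j}$, which tends to zero. So every chain stops almost surely, and we have defined a unilateral code.

To identify the output law, fix $J$. Replace the answers at stage $J$ by fresh independent symbols, using the law $\Gamma_i^{-\varepsilon}$ for a token of rank $i$ and sign $\varepsilon$. We claim that for each $j\le J$, given $\mathcal S_j$, the answers at stage $j$ are independent with these laws.

Assume the claim for $j+1$, and condition on $\mathcal S_{j+1}$. The answers at stage $j+1$ are functions of the symbols of that stage and of the fresh variables. They are therefore independent of the symbols in the pairs of types (a) and (b) at stage $j$. It follows that the results of distinct pairs and singles are independent. Those of types (a) and (d) have the required laws.

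Now consider a pair of common sign $\varepsilon$. The exchange in (b) is an involution that preserves $\mu_i^{\otimes2\nu}$ and reverses both signs. In case (b), the results therefore have the law $\Gamma_i^{-\varepsilon}\otimes\Gamma_i^{-\varepsilon}$ conditioned on different patterns. In case (c), they have the same law conditioned on equal patterns. Given $\mathcal S_j$, case (c) occurs independently for each pair with probability $2\tau$, which is also the probability of equal patterns under $\Gamma_i^{-\varepsilon}\otimes\Gamma_i^{-\varepsilon}$. Averaging over the fusion indicators shows that, given $\mathcal S_j$, all results are independent with the required laws. The map $z\mapsto z'$ is an $\mathcal S_j$-measurable bijection preserving rank and sign, so the answers have the same property. This proves the claim.

For $j=0$, the claim says that the modified output is i.i.d.\ with law $q$ once the markers are restored. It agrees with the true output at any site whose chain stops before stage $J$. Letting $J\to\infty$ shows that the true output is i.i.d.\ with law $q$.

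\subsection{The coding length}

Fix $0<\theta<\theta_k$. For a token $z$ of stage $j$, let $\ell(z)$ be the length of its $j$-block, and put
\[
 \gamma(z)=\mathrm{time}(z)-\mathrm{time}(z'),\qquad L(z)=\gamma(z)+\ell(z').
\]
The sites from $\mathrm{time}(z)-L(z)$ to $\mathrm{time}(z)$ contain the cut preceding the block of $z'$. They therefore determine $z'$, its group, and the rule that applies to it. Also $\mathrm{time}(z_j')\le\mathrm{time}(z_{j+1})\le\mathrm{time}(z_j)$.

Let $N'$ be the least $n$ such that the letters and labels at the sites $(-n,0]$ determine the output at site $0$. The preceding observations give $N'\le1+\sum_jL(z_j)$, where the sum runs over the chain.

Fix a nonempty stream $(i,j)$ and a sign. The corresponding intervals $(\mathrm{time}(z'),\mathrm{time}(z)]$ cover each site exactly $R_j$ times. Thus the expected sum of $\gamma(z)$ over these tokens at time $0$ equals $R_j$. Summing over both signs and using H\"older's inequality, we obtain
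\[
 \E\sum_{z\in(i,j),\ \mathrm{time}(z)=0}\gamma(z)^\theta\le(2R_j)^\theta(a_jK^{-j})^{1-\theta}.
\]
Since $z\mapsto z'$ is a bijection, stationarity also gives
\[
 \E\sum_{z\in(i,j),\ \mathrm{time}(z)=0}\ell(z')^\theta
 =K^{-j}\E[A_{i,j}\ell^\theta]\le K^{-j}a_j(2K^{2j})^{\theta/2},
\]
where $\ell$ is the length of the block defining $A_{i,j}$. By subadditivity of $x\mapsto x^\theta$, \eqref{eq:mt} and Lemma~\ref{lem:count},
\[
 \E(N')^\theta\le1+C\sum_{j\ge0}(j+1)^4\,2^jK^{-j(1-\theta)} .
\]
The series converges because $K=2^{2k-2}$ and $(2k-2)(1-\theta)>1$.

It remains to restore the markers. If $X_0$ is a marker, then $N=1$. Otherwise,
\[
 N\le1+\Sigma,\qquad \Sigma:=\sum_{u=0}^{N'-1}(1+g_{-u}).
\]
The variable $N'$ is a stopping time for the i.i.d.\ site data read backward. For $x\ge1$, Wald's identity and Markov's inequality give
\[
 \Pp(\Sigma>x)\le\Pp(N'>x)+Cx^{-1}\E(N'\wedge x).
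\]
Multiply by $x^{\theta-1}$ and integrate. Since $0<\theta<1$, this yields $\E\Sigma^\theta\le C\E(N')^\theta<\infty$. Hence $\E N^\theta<\infty$, and Theorem~\ref{thm:code} is proved.\qed

\end{document}
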